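\documentclass[12pt,reqno]{amsart}

\usepackage[vmargin=1in,hmargin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\MM}{\mathfrak M}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{Cap}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Optimal loss of microregularity under the pullback]{On the optimal loss of $L^p$-Sobolev microregularity under the pullback by an arbitrary smooth map}
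\author{Claude}
\date{Autonomous unpublished manuscript}

\frenchspacing

\begin{abstract}
Let $\DD'^{r,p}_L(U)$ be the space of distributions on $U\subseteq\RR^n$ whose $L^p$-Sobolev wave front set of order $r$ is contained in $L$, and let $f:O\rightarrow U$ be smooth. With no assumption on the rank of $f$, we characterise the orders $r_1>0$ and $r_2$ for which $f^*:\DD'^{r_2,p}_L(U)\rightarrow\DD'^{r_1,p}_{f^*L}(O)$ is continuous for all $L$ disjoint from the normals of $f$. The criterion involves only the image under $f$ of the measure $\|f'(x)\|^{r_1p}dx$: it is a bound on balls when $p\leq2$ and a bound by a Bessel capacity when $p>2$. It decides every $r_2$, except for $r_2=n/p$ when $f$ has a flat point. For maps of constant rank $k<n$, we find all admissible real $r_1$ and $r_2$ for each individual $L$. In particular, apart from a degenerate case, the limiting loss $(n-k)/p$ is allowed if and only if $p\leq 2$.
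\end{abstract}

\maketitle

\section{Introduction}

Let $O\subseteq\RR^m$ and $U\subseteq\RR^n$ be open and let $f:O\rightarrow U$ be smooth. By a theorem of H\"ormander \cite[Theorem 8.2.4]{hor}, the pullback $f^*u=u\circ f$ makes sense for every distribution whose wave front set lies in a closed conic set $L$ disjoint from the set of normals $\mathcal N_f$. The quantitative form of this result concerns the spaces $\DD'^{r,p}_L(U)$, $1<p<\infty$, of distributions which are microlocally in $W^{r,p}$ outside of $L$: one asks for which $r_1$ and $r_2$ the pullback extends to a continuous map
\begin{equation}\label{pull}
f^*:\DD'^{r_2,p}_L(U)\rightarrow\DD'^{r_1,p}_{f^*L}(O).
\end{equation}
For $p=2$, Pilipovi\'c and Prangoski \cite[Theorem 3.21]{PP} proved that $r_2-r_1>n/2$, $r_2>n/2$ suffices for every $f$, and that $r_2-r_1\geq(n-k)/2$, $r_2>(n-k)/2$ suffices, and is essentially optimal, when $f$ has constant rank $k$. For general $p$, Pilipovi\'c, Prangoski and Tuti\'c \cite[Theorem 4.4]{PPT} recently obtained \eqref{pull} for maps of constant rank $k$ when $r_2-r_1>(n-k)/p$ and $r_2>(n-k)/p$. This leaves open the limiting case and, more importantly, the true loss of regularity for maps whose rank varies.

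The main result of this article, Theorem \ref{main}, is a necessary and sufficient condition which requires nothing of the rank. For $r_1>0$ and a compact set $K\subseteq O$, consider the measure
\begin{equation}\label{mu}
\mu_K(F):=\int_{K\cap f^{-1}(F)}\|f'(x)\|^{r_1p}dx,\quad F\subseteq\RR^n\mbox{ Borel},
\end{equation}
and put $\sigma:=r_2-r_1$. We show that \eqref{pull} is continuous for all $L$ disjoint from $\mathcal N_f$ if and only if, for every $K$,
\begin{align*}
\mu_K(B(y,\delta))&\leq C_K\delta^{n-\sigma p},\quad y\in\RR^n,\ 0<\delta\leq1,&&\mbox{when $p\leq2$ or $\sigma\leq0$},\\
\mu_K(F)&\leq C_K\capa_{2\sigma,p/2}(F),\quad F\mbox{ compact},&&\mbox{when $p>2$ and $\sigma>0$}.
\end{align*}
This holds for all $r_2$ if $f$ has no flat points, i.e. no points at which all derivatives of positive order vanish; every nonconstant real analytic map on a connected set is of this kind. If $f$ has a flat point, the criterion holds for $r_2>n/p$, continuity fails for $r_2<n/p$, and we do not decide the single value $r_2=n/p$. Hence the optimal loss is found for every smooth map and every $r_1>0$ (Remark \ref{loss}). For instance, a fold in dimension $n\geq2$ loses exactly $1/(2p)$ derivatives, while $t\mapsto t^2$ loses none when $r_1\geq1/p$. In Theorem \ref{rank} we deduce that \cite[Theorem 4.4]{PPT} remains true when $k$ is merely the minimal rank of $f$, and that it includes the limiting case $r_2-r_1=(n-k)/p$ when $p\leq2$. For constant rank, the same theorem gives the exact range of real $r_1$ and $r_2$ for each $L$. For general maps and $r_1<0<r_2$, we only describe the range up to its boundary (Proposition \ref{neg}).

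When $L=\emptyset$ and $f$ is a linear imbedding, the dichotomy at $p=2$ is classical, because the trace space of $W^{r,p}$ is a Besov space with both lower indices equal to $p$ \cite[Section 2.7.2]{triebel}. Bounded composition operators have also been characterised for homeomorphisms acting on first order Sobolev spaces (see \cite{GU}) and, in certain ranges of orders, for homeomorphisms and maps of bounded multiplicity of the real line \cite{BS,IIT}. These works allow non-smooth maps, but they keep the dimension and the order fixed. Our proof rests on the observation that a function of frequency $2^j$, composed with $f$, oscillates near $x$ with an explicit frequency $\Lambda_j(x)$ which grows geometrically in $j$ and is, on average, comparable to $2^j\|f'(x)\|$ up to a harmless error. This turns \eqref{pull} into an imbedding between sequence spaces of Frazier and Jawerth \cite{FJ} with two different measures, of the kind studied by Verbitsky \cite{V}. The passage from $L=\emptyset$ to general $L$ uses H\"ormander's splitting in frequency, as in \cite{PP,PPT}.

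\section{Preliminaries}

Throughout, $p\in(1,\infty)$ is fixed and $q$ is its conjugate index. We write $A\lesssim B$ if $A\leq CB$ with a constant independent of the functions, points and dyadic indices under consideration. The Lebesgue measure of $F$ is $|F|$, its indicator function is $\mathbf 1_F$, and $\|f'(x)\|$ is the operator norm of the derivative. The Fourier transform is $\FF u(\xi)=\int e^{-ix\xi}u(x)dx$ and the norm of $W^{r,p}(\RR^d)$ is $\|u\|_{r,p}:=\|\langle D\rangle^ru\|_{L^p}$. For a countable family of functions, $\|(g_i)\|_{L^p(\mu;\ell^2)}$ is the $L^p(\mu)$-norm of $(\sum_i|g_i|^2)^{1/2}$; we omit $\mu$ when it is the Lebesgue measure.

Pick $\vartheta\in\DD(B(0,2))$ equal to $1$ on $B(0,1)$ and set $\Delta_0:=\vartheta(D)$, $\Delta_l:=\vartheta(2^{-l}D)-\vartheta(2^{1-l}D)$, $l\geq1$. Let $M$ be the Hardy-Littlewood maximal operator. We need the Littlewood-Paley theorem \cite[Section 2.5.6]{triebel} and the Fefferman-Stein inequality \cite{FS}:
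\begin{gather}
\|u\|_{r,p}\lesssim\|(2^{lr}\Delta_lu)\|_{L^p(\ell^2)}\lesssim\|u\|_{r,p},\quad r\in\RR,\label{LP}\\
\|(Mg_i)\|_{L^p(\ell^2)}\lesssim\|(g_i)\|_{L^p(\ell^2)}.\label{FS}
\end{gather}
We also need Peetre's maximal inequality \cite[Section 1.3.1]{triebel} in the following form: for $u\in\SSS(\RR^d)$ and $R>0$,
\begin{equation}\label{peetre}
|\partial^{\alpha}\Delta_lu(z)|\leq C_{\alpha,R}2^{l|\alpha|}M(\Delta_lu)(x),\quad |x-z|\leq R2^{-l}.
\end{equation}

\subsection{The spaces $\DD'^{r,p}_L$}

We follow the notation of \cite{PPT}. Let $\XX_0(\RR^n)$ consist of the smooth functions which vanish near the origin and are positively homogeneous of order $0$ outside of some ball. For a closed conic set $L\subseteq U\times(\RR^n\backslash\{0\})$, the space $\DD'^{r,p}_L(U)$ consists of those $u\in\DD'(U)$ for which
$$
\mathfrak p_{r,p;\varphi,\psi}(u):=\|\psi(D)(\varphi u)\|_{r,p}<\infty
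$$
whenever $\varphi\in\DD(U)$, $\psi\in\XX_0(\RR^n)$ and $(\supp\varphi\times\supp\psi)\cap L=\emptyset$. Its topology is given by these seminorms and those of the strong topology of $\DD'(U)$. It is complete, $\DD(U)$ is dense in it, and diffeomorphisms induce topological isomorphisms between such spaces \cite[Propositions 3.6 and 3.7, Theorem 4.2]{PPT}. Moreover, $\DD'^{r,p}_{\emptyset}(U)=W^{r,p}_{\operatorname{loc}}(U)$. For a smooth map $f:O\rightarrow U$, set
$$
\mathcal N_f:=\{(f(x),\eta)\,|\,{}^tf'(x)\eta=0\},\qquad f^*L:=\{(x,{}^tf'(x)\eta)\,|\,(f(x),\eta)\in L\}.
$$
We call $L$ \textit{admissible} if $L\cap\mathcal N_f=\emptyset$; then $f^*L$ is closed and conic in $O\times(\RR^m\backslash\{0\})$. The phrase ``\eqref{pull} is continuous'' means that the pullback of smooth functions has a continuous extension between these spaces. The extension is unique by density.

\subsection{A class of measures}

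For $a>0$, let $G_a:=\FF^{-1}\langle\cdot\rangle^{-a}$ be the Bessel kernel on $\RR^n$. It is positive and radially decreasing, and $G_a(y)\gtrsim|y|^{a-n}$ on bounded sets. For each $t\in(1,\infty)$ there is $H\in L^{t/(t-1)}(\RR^n)$ such that
\begin{equation}\label{kernel}
G_a(y)\lesssim|y|^{a-n}\mathbf 1_{B(0,1)}(y)+H(y);
\end{equation}
see \cite[Section 1.2]{AH}. The Bessel capacity of a compact set $F$ is
$$
\capa_{a,t}(F):=\inf\{\|g\|_{L^t}^t\,|\,g\geq0,\ G_a*g\geq1\mbox{ on }F\}.
$$
By the theorem of Maz'ya, Adams and Dahlberg \cite[Theorem 7.2.1]{AH}, a positive measure $\mu$ satisfies $\mu(F)\lesssim\capa_{a,t}(F)$ for all compact $F$ if and only if
\begin{equation}\label{trace}
\|G_a*g\|_{L^t(\mu)}\lesssim\|g\|_{L^t},\quad 0\leq g\in L^t(\RR^n).
\end{equation}

For $\sigma\in\RR$, we denote by $\MM^{\sigma,p}$ the class of finite positive Borel measures $\mu$ on $\RR^n$ which satisfy
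\begin{equation}\label{frost}
\mu(B(y,\delta))\lesssim\delta^{n-\sigma p},\quad y\in\RR^n,\ 0<\delta\leq1,
\end{equation}
if $p\leq2$ or $\sigma\leq0$, and
\begin{equation}\label{cap}
\mu(F)\lesssim\capa_{2\sigma,p/2}(F),\quad F\subseteq\RR^n\mbox{ compact},
\end{equation}
if $p>2$ and $\sigma>0$. Covering by small balls shows that $\MM^{\sigma,p}=\{0\}$ for $\sigma<0$ and that $\MM^{0,p}$ consists of the finite measures with bounded density.

Let $\QQ_j$, $j\in\NN$, be the family of cubes $2^{-j}(\gamma+[0,1)^n)$, $\gamma\in\ZZ^n$. A \textit{dyadic sequence} is a sequence $c=(c_j)_{j\in\NN}$ of nonnegative functions such that $c_j$ takes a constant value $c_Q$ on each $Q\in\QQ_j$. It is \textit{finite} if only finitely many $c_Q$ are nonzero. The next lemma belongs to the circle of results in \cite{MV,V}; we give a direct proof of the form we need.

\begin{lemma}\label{disc}
A finite positive measure $\mu$ belongs to $\MM^{\sigma,p}$ if and only if
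\begin{equation}\label{seq}
\|(2^{-j\sigma}c_j)\|_{L^p(\mu;\ell^2)}\lesssim\|(c_j)\|_{L^p(\ell^2)}
\end{equation}
for all dyadic sequences or, equivalently, for all finite ones. Every $\mu\in\MM^{\sigma,p}$ satisfies \eqref{frost}, and \eqref{frost} implies that $\mu\in\MM^{\sigma',p}$ for all $\sigma'>\sigma$.
\end{lemma}

\begin{proof}
Finite sequences suffice by monotone convergence. Applied to a single cube, \eqref{seq} gives $\mu(Q)\lesssim2^{j\sigma p}|Q|$, $Q\in\QQ_j$, which is equivalent to \eqref{frost}. In turn, this bound gives $\|2^{-j\sigma'}c_j\|_{L^p(\mu)}\lesssim2^{-j(\sigma'-\sigma)}\|c_j\|_{L^p}$, and hence \eqref{seq} with any $\sigma'>\sigma$ in place of $\sigma$. So it remains to prove the first assertion. It is now clear for $\sigma\leq0$, and we assume $\sigma>0$.

Let $p\leq2$ and assume \eqref{frost}. Set $w_Q:=2^{-j\sigma p}\mu(Q)$, $Q\in\QQ_j$. For $R\in\QQ_i$, we have $\sum_{Q\subseteq R}w_Q\lesssim2^{-i\sigma p}\mu(R)\lesssim|R|$. We apply this to the maximal cubes $R$ with $c_R^p>\lambda$ and use $\ell^p\subseteq\ell^2$ to obtain
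$$
\|(2^{-j\sigma}c_j)\|^p_{L^p(\mu;\ell^2)}\leq\sum_Qw_Qc_Q^p=\int_0^{\infty}\sum_{c_Q^p>\lambda}w_Q\,d\lambda\lesssim\int_0^{\infty}|\{\sup_jc_j^p>\lambda\}|\,d\lambda\leq\|(c_j)\|^p_{L^p(\ell^2)}.
$$

Let $p>2$. With $t:=p/2$, $a:=2\sigma$ and $b_j:=c_j^2$, \eqref{seq} reads
\begin{equation}\label{seq2}
\Big\|\sum_j2^{-ja}b_j\Big\|_{L^t(\mu)}\lesssim\Big\|\sum_jb_j\Big\|_{L^t},
\end{equation}
and we have to show that this is equivalent to \eqref{trace}. Since $G_a*b_j\gtrsim2^{-ja}b_j$, \eqref{trace} implies \eqref{seq2}. Conversely, let $0\leq g\in L^t(\RR^n)$. Denote by $Q_i(y)$ the cube in $\QQ_i$ which contains $y$ and by $3Q$ the concentric triple of $Q$. Set
$$
g_j(y):=\max_{0\leq i\leq j}2^{in}\int_{3Q_i(y)}g(z)dz,\qquad g_{-1}:=0,\qquad b_j:=g_j-g_{j-1}.
$$
Then $(b_j)$ is a dyadic sequence and $\sum_jb_j\lesssim Mg$. By \eqref{kernel},
$$
G_a*g\lesssim\|g\|_{L^t}+\sum_j2^{-ja}g_j=\|g\|_{L^t}+(1-2^{-a})^{-1}\sum_j2^{-ja}b_j.
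$$
As $\mu$ is finite and $M$ is bounded on $L^t$, \eqref{seq2} implies \eqref{trace}.
\end{proof}

\section{The local frequency of a smooth map}

A \textit{frequency scale} on $\RR^d$ is a sequence of smooth functions $\Lambda_j:\RR^d\rightarrow[1,\infty)$, $j\in\NN$, such that
$$
\Lambda_{j+1}\geq\theta\Lambda_j\quad\mbox{and}\quad|\partial^{\alpha}\Lambda_j|\leq C_{\alpha}\Lambda_j^{1+|\alpha|},\quad j\in\NN,\ \alpha\in\NN^d,
$$
for some $\theta>1$ and $C_\alpha>0$. For the constant scale $\Lambda_j=2^j$, the following estimate is a standard one.

\begin{lemma}\label{synth}
Let $(\Lambda_j)$ be a frequency scale on $\RR^d$, let $r>0$ and let $\nu>r$ be an even integer. For every finite family $v_j\in\DD(\RR^d)$,
$$
\Big\|\sum_jv_j\Big\|_{r,p}\lesssim\|(h_j)\|_{L^p(\ell^2)},\quad\mbox{where}\quad h_j:=\max_{|\alpha|\leq\nu}\Lambda_j^{r-|\alpha|}|\partial^{\alpha}v_j|.
$$
\end{lemma}

\begin{proof}
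Pick a smooth $\chi:\RR\rightarrow[0,1]$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. Set $v:=\sum_jv_j$ and $w_l:=\sum_j\chi(2^{-l}\Lambda_j)v_j$, so that $w_0=0$. Since $|\partial^{\alpha}(\chi(2^{-l}\Lambda_j))|\lesssim\Lambda_j^{|\alpha|}$ and $|D|^{\nu}$ is a differential operator, at every point we have
$$
\big||D|^{\nu}w_l\big|\lesssim\sum_{j:\,\Lambda_j\leq2^l}\Lambda_j^{\nu-r}h_j,\qquad|v-w_l|\leq\sum_{j:\,\Lambda_j\geq2^{l-1}}\Lambda_j^{-r}h_j.
$$
For $l\geq1$, both $\Delta_l$ and $2^{l\nu}|D|^{-\nu}\Delta_l$ are convolutions with $L^1$-normalised dilates of fixed Schwartz functions. Hence, for all $l\in\NN$,
$$
2^{lr}|\Delta_lv|\lesssim2^{l(r-\nu)}M(|D|^{\nu}w_l)+2^{lr}M(v-w_l)\lesssim M\Big(\sum_j\kappa_{l,j}h_j\Big),
$$
where $\kappa_{l,j}:=\min\{(2^l/\Lambda_j)^r,(\Lambda_j/2^l)^{\nu-r}\}$. Both $2^l$ and $\Lambda_j(x)$ grow at least geometrically, so the row sums and the column sums of the matrix $(\kappa_{l,j}(x))$ are bounded uniformly in $x$. By Schur's test, these matrices are uniformly bounded on $\ell^2$. The claim follows from \eqref{LP} and \eqref{FS}.
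\end{proof}

In the rest of the section, $f:\RR^m\rightarrow\RR^n$ is smooth and compactly supported. Fix an integer $N\geq2$, put $P:=N!$ and define
\begin{equation}\label{lambda}
\Lambda_j(x):=\Big(2^{2jP/N}+\sum_{1\leq|\alpha|<N}|2^j\partial^{\alpha}f(x)|^{2P/|\alpha|}\Big)^{1/(2P)}.
\end{equation}
Weights of this shape are familiar from subelliptic estimates and from Schr\"odinger operators with polynomial potentials; cf. \cite{F}.

\begin{lemma}\label{freq}
The functions \eqref{lambda} form a frequency scale and
\begin{equation}\label{der}
|2^j\partial^{\alpha}f|\leq C_{\alpha}\Lambda_j^{|\alpha|},\quad\alpha\neq0.
\end{equation}
Moreover, there is $A_0\geq2$ such that the following holds for all $j\in\NN$ and $x\in\RR^m$, with $\lambda:=\Lambda_j(x)$ and $B:=B(x,1/\lambda)$.
\begin{itemize}
\item[$(i)$] $\Lambda_j(z)\lesssim\lambda(1+\lambda|z-x|)^N$ for $z\in\RR^m$, and $|f(z)-f(x)|\lesssim2^{-j}$ for $z\in B$.
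\item[$(ii)$] If $\lambda\geq A_02^{j/N}$, then $|2^j\partial^{\alpha}f(x)|\gtrsim\lambda^{|\alpha|}$ for some $\alpha$ with $1\leq|\alpha|<N$, and for each fixed $r>0$
$$
\frac1{|B|}\int_B(2^j\|f'(z)\|)^rdz\gtrsim\lambda^r.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $\Lambda_j\geq2^{j/N}$ and $\Lambda_{j+1}\geq2^{1/N}\Lambda_j$. The bound \eqref{der} holds by definition when $|\alpha|<N$, and it follows from $2^j\leq\Lambda_j^N$ when $|\alpha|\geq N$. The exponents $2P/|\alpha|$ are even integers. Hence $\Lambda_j^{2P}$ is smooth and, for $\beta\neq0$, $\partial^{\beta}(\Lambda_j^{2P})$ is a linear combination of products of components of $2^j\partial^{\alpha_i}f$ with $\alpha_i\neq0$ and $\sum_i|\alpha_i|=2P+|\beta|$. Thus $|\partial^{\beta}(\Lambda_j^{2P})|\lesssim\Lambda_j^{2P+|\beta|}$, and the chain rule gives $|\partial^{\beta}\Lambda_j|\lesssim\Lambda_j^{1+|\beta|}$.

Set $g(z):=2^j(f(x+z/\lambda)-f(x))$. Then $|\partial^{\alpha}g(0)|\leq1$ for $|\alpha|<N$, while $|\partial^{\alpha}g|\lesssim2^j\lambda^{-N}\leq1$ on $\RR^m$ for $|\alpha|=N$. Taylor's formula yields $|\partial^{\alpha}g(z)|\lesssim(1+|z|)^N$ for $|\alpha|\leq N$, which proves $(i)$.

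If $\lambda\geq A_02^{j/N}$ and $A_0\geq2$, then \eqref{lambda} gives $\sum_{1\leq|\alpha|<N}|\partial^{\alpha}g(0)|^{2P/|\alpha|}\geq1/2$. This proves the first part of $(ii)$. Let $T$ be the Taylor polynomial of $g$ at $0$ of degree $N-1$. By the equivalence of norms in finite dimension, $\sup_{B(0,1)}\|T'\|\geq c$ with $c>0$ depending only on $m$, $n$ and $N$. Since $\|g'-T'\|\lesssim A_0^{-N}$ on $B(0,1)$, we get $\sup_{B(0,1)}\|g'\|\geq c/2$ for $A_0$ large. The second derivatives of $g$ are uniformly bounded on $B(0,1)$, so $\|g'\|\geq c/4$ on a subset of $B(0,1)$ whose measure is bounded from below. As $g'(z)=2^j\lambda^{-1}f'(x+z/\lambda)$, the proof is complete.
\end{proof}

\section{The pullback on $\DD'^{r,p}_L$ by arbitrary smooth maps}

From now on, $O\subseteq\RR^m$ and $U\subseteq\RR^n$ are nonempty open sets and $f:O\rightarrow U$ is smooth. Denote by $\mathcal R_p(f)$ the set of all $(r_1,r_2)\in\RR^2$ such that, for every $\varphi\in\DD(O)$,
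\begin{equation}\label{loc}
\|\varphi f^*u\|_{r_1,p}\leq C_{\varphi}\|u\|_{r_2,p},\quad u\in\SSS(\RR^n).
\end{equation}
A pair stays in $\mathcal R_p(f)$ if we decrease $r_1$ or increase $r_2$. We first show that \eqref{loc} already implies the microlocal statement.

\begin{proposition}\label{transfer}
For $r_1,r_2\in\RR$, the following are equivalent: \eqref{pull} is continuous for every admissible $L$; \eqref{pull} is continuous for $L=\emptyset$; $(r_1,r_2)\in\mathcal R_p(f)$.
\end{proposition}

\begin{proof}
Only the passage from the last property to the first requires an argument. By density and completeness, it suffices to estimate the seminorms of $f^*u$ for $u\in\mathcal C^{\infty}(U)$.

Let $x_0\in O$ and let $G\ni0$ be a closed cone in $\RR^m$ with $(\{x_0\}\times G)\cap f^*L=\emptyset$. The set $W:=\{\eta\in\mathbb S^{n-1}\,|\,{}^tf'(x_0)\eta\in G\}$ is compact and, since $L$ is admissible, $(\{f(x_0)\}\times W)\cap L=\emptyset$. Choose $\phi\in\DD(U)$ equal to $1$ near $f(x_0)$, $\psi\in\XX_0(\RR^n)$ and a closed cone $V\ni 0$ such that
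$$
(\supp\phi\times\supp\psi)\cap L=\emptyset,\qquad V\cap W=\emptyset,\qquad\supp(1-\psi)\subseteq V\cup\overline{B(0,1)}.
$$
We have ${}^tf'(x_0)\eta\neq\xi$ for $(\xi,\eta)\in(G\times V)\backslash\{0\}$. Hence $x_0$ has a relatively compact open neighbourhood $O_0$ in $O$ such that $\phi=1$ on $f(O_0)$ and $|{}^tf'(x)\eta-\xi|\gtrsim|\xi|+|\eta|$ on $O_0\times G\times V$. The last bound also holds for $|\eta|\leq1$ and $|\xi|$ large. For $\varphi\in\DD(O_0)$, set $I_{\varphi}(\xi,\eta):=\int e^{i(f(x)\eta-x\xi)}\varphi(x)dx$. Integration by parts \cite[Theorem 7.7.1]{hor} gives, for all $\alpha$ and $N$,
$$
|\partial_{\xi}^{\alpha}I_{\varphi}(\xi,\eta)|\leq C_{\alpha,N}(1+|\xi|+|\eta|)^{-N},\quad\xi\in G,\ \eta\in\supp(1-\psi),
$$
uniformly for $\varphi$ in a bounded subset $\mathcal B$ of $\DD(O_0)$. Consequently, the seminorms
\begin{equation}\label{rem}
v\mapsto\sup_{\varphi\in\mathcal B,\,\xi\in G}\langle\xi\rangle^N\int_{\RR^n}|(1-\psi(\eta))\FF(\phi v)(\eta)\partial_{\xi}^{\alpha}I_{\varphi}(\xi,\eta)|d\eta
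\end{equation}
are bounded on the bounded subsets of $\DD'(U)$. They are continuous because $\DD'(U)$ is bornological. Now write $\varphi f^*u=\varphi f^*(\psi(D)(\phi u))+R_{\varphi}u$. By \eqref{loc}, the $W^{r_1,p}$-norm of the first term is at most $C_{\varphi}\mathfrak p_{r_2,p;\phi,\psi}(u)$, while
$$
\FF(R_{\varphi}u)(\xi)=(2\pi)^{-n}\int_{\RR^n}(1-\psi(\eta))\FF(\phi u)(\eta)I_{\varphi}(\xi,\eta)d\eta.
$$

To bound a defining seminorm $\mathfrak p_{r_1,p;\varphi,\chi}(f^*u)$, take for $G$ the closed cone generated by $\supp\chi$. After a partition of unity, we may assume that $\varphi\in\DD(O_0)$ with $O_0$ as above. The operator $\chi(D)$ is bounded on $W^{r_1,p}(\RR^m)$, which settles the first term, and the Schwartz seminorms of $\chi\FF(R_{\varphi}u)$ are dominated by the seminorms \eqref{rem} of $u$. To bound $\sup_{\varphi\in\mathcal B}|\langle f^*u,\varphi\rangle|$ for a bounded set $\mathcal B\subseteq\DD(O)$, take $G=\{0\}$ and again assume that $\mathcal B$ is bounded in $\DD(O_0)$. Applying \eqref{loc} with a cut-off equal to $1$ on $O_0$, we see that the first term contributes $\lesssim\mathfrak p_{r_2,p;\phi,\psi}(u)$. The second contributes $\sup_{\varphi\in\mathcal B}|\FF(R_{\varphi}u)(0)|$, which is dominated by \eqref{rem}.
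\end{proof}

Recall that $x\in O$ is a \textit{flat point} of $f$ if $\partial^{\alpha}f(x)=0$ for all $\alpha\neq0$. The following is our main result.

\begin{theorem}\label{main}
Let $f:O\rightarrow U$ be smooth, $1<p<\infty$, $r_1>0$ and $r_2\in\RR$. If $f$ has no flat points, or if $r_2>n/p$, then the following are equivalent.
\begin{itemize}
\item[$(i)$] $f^*:\DD'^{r_2,p}_L(U)\rightarrow\DD'^{r_1,p}_{f^*L}(O)$ is continuous for every admissible $L$.
\item[$(ii)$] $f^*:W^{r_2,p}_{\operatorname{loc}}(U)\rightarrow W^{r_1,p}_{\operatorname{loc}}(O)$ is continuous.
\item[$(iii)$] For every compact $K\subseteq O$, the measure $\mu_K$ in \eqref{mu} belongs to $\MM^{r_2-r_1,p}$.
\end{itemize}
If $f$ has a flat point and $r_2<n/p$, then $(i)$ and $(ii)$ fail.
\end{theorem}

\begin{proof}
Write $r:=r_1$ and $s:=r_2$. By Proposition \ref{transfer}, both $(i)$ and $(ii)$ mean that $(r,s)\in\mathcal R_p(f)$.

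We begin with the last assertion. Let $x_0$ be a flat point and suppose that \eqref{loc} holds with $s<n/p$; we may assume $s>0$. Take $\phi\in\DD(\RR^n)$ equal to $1$ on $B(0,1)$ and set $u_j(y):=\phi(2^j(y-f(x_0)))$. Lemma \ref{synth} for the constant scale gives $\|u_j\|_{s,p}\lesssim2^{j(s-n/p)}$. For every $N$, we have $f^*u_j=1$ on $B(x_0,2^{-j/N})$ when $j$ is large. Thus $\|\varphi f^*u_j\|_{L^p}\gtrsim2^{-jm/(Np)}$ if $\varphi(x_0)\neq0$, which contradicts \eqref{loc} for large $N$.

The following construction serves both directions of the equivalence. Let $K\subseteq O$ be compact and choose $\varepsilon>0$ such that $K_1:=K+\overline{B(0,\varepsilon)}\subseteq O$. Only the values of $f$ near $K_1$ will matter, so we multiply $f$ by a cut-off equal to $1$ there and regard it as a compactly supported map on $\RR^m$. If $s>n/p$, choose $N\geq2$ with $r/N<s-n/p$. Otherwise there are no flat points in $K$, and by compactness we can choose $N\geq2$ such that $\sum_{1\leq|\alpha|<N}|\partial^{\alpha}f|>0$ on $K$. Define $\Lambda_j$ by \eqref{lambda}, put $A:=\max\{A_0,1/\varepsilon\}$ and
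$$
Z_j:=\{x\in K\,|\,\Lambda_j(x)<A2^{j/N}\}.
$$
With the second choice of $N$, we have $\Lambda_j\gtrsim2^{j/(N-1)}$ on $K$, and so $Z_j=\emptyset$ for large $j$. For a dyadic sequence $c$, set $\|c\|:=\|(2^{js}c_j)\|_{L^p(\ell^2)}$ and notice that $c_j\leq2^{j(n/p-s)}\|c\|$ everywhere. With either choice of $N$, we infer
\begin{equation}\label{Z}
\|(\mathbf 1_{Z_j}\Lambda_j^r\,c_j\circ f)\|_{L^p(\ell^2)}\lesssim\sum_{j:\,Z_j\neq\emptyset}2^{j(r/N+n/p-s)}\|c\|\lesssim\|c\|.
\end{equation}
Finally, by Lemma \ref{disc}, $\mu_K\in\MM^{s-r,p}$ if and only if
\begin{equation}\label{goal}
\|(\mathbf 1_K(2^j\|f'\|)^r\,c_j\circ f)\|_{L^p(\ell^2)}\lesssim\|c\|
\end{equation}
for all (finite) dyadic sequences, and likewise for $K_1$.

\underline{The implication $(iii)\Rightarrow(ii)$.} Let $\varphi\in\DD(O)$, $K:=\supp\varphi$ and $u\in\SSS(\RR^n)$. Define a dyadic sequence by $c_Q:=\inf_QM(\Delta_ju)$, $Q\in\QQ_j$. By \eqref{LP} and \eqref{FS}, $\|c\|\lesssim\|u\|_{s,p}$. Set $v_j:=\varphi f^*(\Delta_ju)$ and let $h_j$ be as in Lemma \ref{synth}; it vanishes outside of $K$. Let $x\in K$ and $z\in B(x,1/\Lambda_j(x))$. Lemma \ref{freq} $(i)$ and \eqref{peetre} give $|(\partial^{\beta}\Delta_ju)(f(x))|\lesssim2^{j|\beta|}c_j(f(z))$ for each $\beta$. The chain rule and \eqref{der} now imply
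$$
h_j(x)\lesssim\Lambda_j(x)^rc_j(f(z)),\quad z\in B(x,1/\Lambda_j(x)).
$$
When $x\in Z_j$, we take $z=x$. When $x\in K\backslash Z_j$, the ball lies in $K_1$; we multiply by $(2^j\|f'(z)\|)^r$, average over the ball and apply Lemma \ref{freq} $(ii)$. Altogether,
$$
h_j\lesssim\mathbf 1_{Z_j}\Lambda_j^r\,c_j\circ f+M\big(\mathbf 1_{K_1}(2^j\|f'\|)^r\,c_j\circ f\big).
$$
Lemma \ref{synth}, \eqref{FS}, \eqref{Z} and \eqref{goal} for $K_1$ yield $\|\sum_{j\leq J}v_j\|_{r,p}\lesssim\|u\|_{s,p}$ uniformly in $J$. These sums converge to $\varphi f^*u$ in $\DD(O)$, which proves \eqref{loc}.

\underline{The implication $(ii)\Rightarrow(iii)$.} We may assume $s>0$. Indeed, if $s\leq0$, then $f$ has no flat points and the result for the pair $(r,r/2)$ gives $\mu_K=0$. Given $K$, pick $\varphi\in\DD(O)$ supported in $K_1$ and equal to $1$ near $K$. Let $\psi:\RR^n\rightarrow\RR^n$ be smooth, supported in $(-1,2)^n$ and such that $\psi(y)=y$ near $[0,1]^n$. For $Q=2^{-j}(\gamma+[0,1)^n)$, set $\psi_Q(y):=\psi(2^jy-\gamma)$ and $v_Q:=\varphi\,\psi_Q\circ f$. Linear operators act on these functions componentwise. We use the following lower bound, which is proved at the end.

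\medskip
\noindent\textbf{Claim.} If $Q\in\QQ_j$, $x\in K\backslash Z_j$ and $f(x)\in Q$, then $\sup_l2^{lr}M(\Delta_lv_Q)(x)\gtrsim\Lambda_j(x)^r$.
\medskip

Let $c$ be a finite dyadic sequence and let $\epsilon_Q=\pm1$. Since $\sum_{Q\in\QQ_j}c_Q\mathbf 1_{3Q}\lesssim Mc_j$, Lemma \ref{synth} for the constant scale and \eqref{FS} give $\|\sum_Q\epsilon_Qc_Q\psi_Q\|_{s,p}\lesssim\|c\|$. By \eqref{loc} and \eqref{LP},
$$
\int_{\RR^m}\Big(\sum_l\Big|\sum_Q\epsilon_Qc_Q2^{lr}\Delta_lv_Q(x)\Big|^2\Big)^{p/2}dx\lesssim\|c\|^p.
$$
For vectors $e_Q$ in a Hilbert space, the Khintchine-Kahane inequality states that the mean of $\|\sum_Q\epsilon_Qe_Q\|^p$ over all choices of signs is comparable to $(\sum_Q\|e_Q\|^2)^{p/2}$. Averaging over the signs and then applying \eqref{FS}, we deduce
$$
\big\|\big(c_Q2^{lr}M(\Delta_lv_Q)\big)_{Q,l}\big\|_{L^p(\ell^2)}\lesssim\|c\|.
$$
The Claim now gives $\|(\mathbf 1_{K\backslash Z_j}\Lambda_j^r\,c_j\circ f)\|_{L^p(\ell^2)}\lesssim\|c\|$. Together with \eqref{Z} and $2^j\|f'\|\lesssim\Lambda_j$, this proves \eqref{goal}.

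\medskip
\noindent\textbf{Proof of Claim.} Put $\lambda:=\Lambda_j(x)\geq2$. Near $x$, the function $v_Q$ differs from $2^jf$ by a constant. Hence Lemma \ref{freq} $(ii)$ provides $\alpha$ with $1\leq|\alpha|<N$ such that
\begin{equation}\label{low}
\lambda^{|\alpha|}\lesssim|\partial^{\alpha}v_Q(x)|\leq\sum_l|\partial^{\alpha}\Delta_lv_Q(x)|.
\end{equation}
By \eqref{der}, $|\partial^{\beta}v_Q|\lesssim\Lambda_j^{|\beta|}$ on $\RR^m$ for each $\beta$. The case $\beta=0$ shows that the $l$-th term in \eqref{low} is $\lesssim2^{l|\alpha|}$. When $2^l\geq\lambda$, write
$$
\partial^{\alpha}\Delta_lv_Q=2^{l(|\alpha|-2N)}\big(2^{lm}\Phi(2^l\cdot)\big)*|D|^{2N}v_Q,
$$
where $\Phi\in\SSS(\RR^m)$ does not depend on $l$. Lemma \ref{freq} $(i)$ gives $\big||D|^{2N}v_Q(z)\big|\lesssim\lambda^{2N}(1+2^l|z-x|)^{2N^2}$, so the $l$-th term is $\lesssim2^{l|\alpha|}(\lambda/2^l)^{2N}$. Consequently, for $R\geq2$, the terms with $2^l\notin[\lambda/R,R\lambda]$ add up to at most $C\lambda^{|\alpha|}/R$. Fix $R$ so large that they are absorbed by the left-hand side of \eqref{low}. The number of remaining terms is bounded, so $|\partial^{\alpha}\Delta_lv_Q(x)|\gtrsim\lambda^{|\alpha|}$ for some $l$ with $2^l\in[\lambda/R,R\lambda]$. For this $l$, \eqref{peetre} gives $M(\Delta_lv_Q)(x)\gtrsim1$, and the claim follows.
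\end{proof}

\begin{remark}\label{loss}
Fix $r_1>0$ and let $\gamma\in[0,\infty]$ be the supremum of all $\beta$ such that $\mu_K(B(y,\delta))\leq C_K\delta^{\beta}$, $y\in\RR^n$, $0<\delta\leq1$, for every compact $K\subseteq O$. Theorem \ref{main} and the last part of Lemma \ref{disc} show that, for every smooth map,
$$
\inf\{r_2\,|\,(r_1,r_2)\in\mathcal R_p(f)\}=\begin{cases}r_1+(n-\gamma)/p,&\mbox{if $f$ has no flat points},\\ \max\{r_1+(n-\gamma)/p,\ n/p\},&\mbox{otherwise}.\end{cases}
$$
\end{remark}

We turn to conditions in terms of the rank, where all real $r_1$ are allowed. Set
$$
\mathcal T_f:=\{(x,{}^tf'(x)\eta)\,|\,x\in O,\ \eta\in\RR^n,\ {}^tf'(x)\eta\neq0\}.
$$
Then $f^*L\subseteq\mathcal T_f$ for every admissible $L$. Equality is a degenerate case: the target space in \eqref{pull} then imposes no regularity in any direction in which a pullback can be singular.

\begin{theorem}\label{rank}
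Let $f:O\rightarrow U$ be a smooth map whose rank is everywhere at least $k$, where $0\leq k<n$, and let $L$ be admissible. Then \eqref{pull} is continuous whenever
\begin{equation}\label{range}
r_2>\frac{n-k}p\qquad\mbox{and}\qquad\begin{cases}r_2-r_1\geq(n-k)/p,&\mbox{if }1<p\leq2,\\ r_2-r_1>(n-k)/p,&\mbox{if }2<p<\infty.\end{cases}
\end{equation}
Assume in addition that $f$ has constant rank $k$. If $f^*L\neq\mathcal T_f$, then \eqref{pull} is continuous if and only if \eqref{range} holds. If $f^*L=\mathcal T_f$, then it is continuous if and only if $r_2>(n-k)/p$.
\end{theorem}

\begin{proof}
Put $\tau:=(n-k)/p$ and assume \eqref{range}. As $r_2>\tau$, we may increase $r_1$ so that it is positive and \eqref{range} still holds. If $f$ has a flat point, then $k=0$ and $r_2>n/p$; hence Theorem \ref{main} applies in all cases. Near each point of $O$, some $k$ components of $f$ are part of a coordinate system. Thus $\mu_K(B(y,\delta))\lesssim\delta^k=\delta^{n-\tau p}$, and Lemma \ref{disc} gives $\mu_K\in\MM^{r_2-r_1,p}$. This proves the first assertion.

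Now let the rank be constant. By the constant rank theorem and diffeomorphism invariance, near any given point we may work in coordinate cubes centred at the origins in which $f(x',x'')=(x',0)$, $x'\in\RR^k$. We split $y=(y',y'')$ and $\xi=(\xi',\xi'')$ in the same way; $\mathcal T_f$ is given by $\xi''=0$.

\underline{The necessity.} Assume that \eqref{pull} is continuous. Choose a nonnegative $\varphi\in\DD(\RR^m)\backslash\{0\}$, $\phi_1\in\DD(\RR^k)$ and $\phi_2\in\DD(\RR^{n-k})$, all supported near the origin, such that $\phi_1(x')=1$ on $\supp\varphi$ and $\phi_2(0)=1$. For $s>0$, $\omega\in\RR^k$ and a finite set $J\subseteq\NN$, define
$$
u_J(y):=\sum_{j\in J}2^{j(\tau-s)}e^{i2^jy'\omega}\phi_1(y')\phi_2(2^jy'').
$$
Apply Lemma \ref{synth} with the constant scale and the order $s$. Here $h_j\lesssim2^{j\tau}\mathbf 1_{S_j}$, where $S_j:=\{|y'|\leq1,\ |y''|\leq2^{-j}\}$. At each point, the $\ell^2$-norm of $(2^{j\tau}\mathbf 1_{S_j})_{j\in J}$ is comparable to its largest entry. Hence
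\begin{equation}\label{test}
\|u_J\|_{s,p}^p\lesssim\sum_{j\in J}2^{j\tau p}|S_j|\lesssim\#J.
\end{equation}
The supports of the $u_J$ lie in a fixed compact subset of the coordinate cube. So, if $s\geq r_2$, every continuous seminorm of $f^*u_J$ in $\DD'^{r_1,p}_{f^*L}(O)$ is $\lesssim(\#J)^{1/p}$. If $r_2\leq\tau$, we take $s=\tau$ and $\omega=0$ and reach a contradiction, because $\langle f^*u_J,\varphi\rangle=\#J\int\varphi\,dx$. Thus $r_2>\tau$.

Suppose that $f^*L\neq\mathcal T_f$. We can centre the coordinates so that $(0,\xi_0)\notin f^*L$ for some $\xi_0=(\omega,0)$ with $|\omega|=1$. Choose $\varphi$ as above and $\chi\in\XX_0(\RR^m)$ such that $(\supp\varphi\times\supp\chi)\cap f^*L=\emptyset$ and $\chi(\xi)=1$ for large $\xi$ in a conic neighbourhood of $\xi_0$. As $j\rightarrow\infty$, the functions $2^{-jr_1}\langle2^j\xi_0+\xi\rangle^{r_1}\chi(2^j\xi_0+\xi)$ tend to $1$ in $\mathcal C^{\infty}(\RR^m)$, and each of their derivatives is $\lesssim\langle\xi\rangle^{|r_1|}$. Therefore, with $s=r_2$,
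$$
\langle D\rangle^{r_1}\chi(D)(\varphi f^*u_J)=\sum_{j\in J}2^{j(\tau+r_1-r_2)}e^{i2^jx\xi_0}\varphi_j,\quad\mbox{where }\varphi_j\rightarrow\varphi\mbox{ in }\SSS(\RR^m).
$$
By \eqref{test}, the $L^p$-norm of this sum is $\lesssim(\#J)^{1/p}$. Taking for $J$ a single large integer, we obtain $r_2-r_1\geq\tau$. Suppose that equality holds and $p>2$. Fix $\nu:=\#J$ and let $\min J\rightarrow\infty$. By the Riemann-Lebesgue lemma, the $L^2$-norm of $\varphi\sum_{j\in J}e^{i2^jx\xi_0}$ tends to $\nu^{1/2}\|\varphi\|_{L^2}$. H\"older's inequality on $\supp\varphi$ then gives $\nu^{1/2}\lesssim\nu^{1/p}$, which is false for large $\nu$.

\underline{The sufficiency when $f^*L=\mathcal T_f$.} Let $r_2>\tau$. By the first assertion, $f^*:\DD'^{r_2,p}_L(U)\rightarrow\DD'(O)$ is continuous. It remains to bound $\mathfrak p_{r_1,p;\varphi,\chi}(v)$ by a continuous seminorm of $v$ in $\DD'(O)$, where $v=f^*u$ with $u$ smooth, $\varphi$ is supported in a coordinate cube, and $|\xi''|\gtrsim|\xi|$ on $\supp\chi$. If $k=m$, then $\chi=0$. Otherwise, pick $\rho\in\DD(\RR^{m-k})$ supported near the origin and with integral $1$. Since $v$ does not depend on $x''$, we have $\chi(\xi)\FF(\varphi v)(\xi)=\langle v,\Theta_{\xi}\rangle$ with
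$$
\Theta_{\xi}(x):=\chi(\xi)\rho(x'')e^{-ix'\xi'}\int_{\RR^{m-k}}e^{-iz\xi''}\varphi(x',z)dz.
$$
The integral decays rapidly in $\xi''$, so $\{\langle\xi\rangle^N\partial_{\xi}^{\alpha}\Theta_{\xi}\,|\,\xi\in\RR^m\}$ is bounded in $\DD(O)$ for all $N$ and $\alpha$. Hence each Schwartz seminorm of $\chi\FF(\varphi v)$ is bounded by a continuous seminorm of $v$ in $\DD'(O)$, as required.
\end{proof}

\begin{remark}
For submersions, the condition $r_2\geq r_1$ of \cite[Theorem 4.4]{PPT} is necessary when $f^*L\neq\mathcal T_f$. This follows from the same argument applied to the functions $e^{i2^jy\omega}\phi_1(y)$, $|\omega|=1$, whose $W^{r_2,p}$-norm is $\lesssim2^{jr_2}$ for every real $r_2$.
\end{remark}

For general maps and $r_1\leq0$, the weight $\|f'\|^{r_1p}$ no longer appears, and positivity of the Bessel kernels leads to the following description.

\begin{proposition}\label{neg}
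Let $f:O\rightarrow U$ be smooth and let $r_2>0$. Below, $K\subseteq O$, $E\subseteq K$ and $F\subseteq\RR^n$ range over compact sets.
\begin{itemize}
\item[$(i)$] $(0,r_2)\in\mathcal R_p(f)$ if and only if $|K\cap f^{-1}(F)|\leq C_K\capa_{r_2,p}(F)$.
\item[$(ii)$] Let $r_1<0$. If $(r_1,r_2)\in\mathcal R_p(f)$, then
\begin{equation}\label{two}
|E\cap f^{-1}(F)|\leq C_K\capa_{-r_1,q}(E)^{1/q}\capa_{r_2,p}(F)^{1/p}.
\end{equation}
Conversely, \eqref{two} implies $(r_1-\varepsilon,r_2+\varepsilon)\in\mathcal R_p(f)$ for every $\varepsilon>0$.
\end{itemize}
\end{proposition}

\begin{proof}
By approximation and Fatou's lemma, \eqref{loc} with $r_1=0$ is equivalent to \eqref{trace}, with $a=r_2$ and $t=p$, for the images under $f$ of the measures $\mathbf 1_Kdx$. This gives $(i)$. For $r_1<0$, \eqref{loc}, duality and Fatou's lemma give
$$
\int_K(G_{-r_1}*h)(x)\,(G_{r_2}*g)(f(x))dx\lesssim\|h\|_{L^q}\|g\|_{L^p},\quad g,h\geq0,
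$$
and \eqref{two} follows from the definition of capacity.

For the converse, let $a>0$, $1<t<\infty$ and $w\in\SSS(\RR^d)$ with $\|w\|_{a+\varepsilon,t}\leq1$. Then $|\vartheta(2^{-l}D)w|\leq C_02^{ld/t}$ and $w-\vartheta(2^{-l}D)w=G_a*g_l$ with $\|g_l\|_{L^t}\lesssim2^{-l\varepsilon}$. Hence $\capa_{a,t}(\{|w|\geq2C_02^{ld/t}\})^{1/t}\lesssim2^{-ld/t-l\varepsilon}$, $l\in\NN$. For each compact set $S$, this yields
$$
\int_0^{\infty}\capa_{a,t}(S\cap\{|w|\geq\lambda\})^{1/t}d\lambda\leq C_S.
$$
Given Schwartz functions $v$ and $u$, apply \eqref{two} to $E=K\cap\{|v|\geq\lambda\}$ and $F=f(K)\cap\{|u|\geq\lambda'\}$ and integrate over $\lambda,\lambda'>0$. We obtain $\int_K|v\,f^*u|dx\lesssim\|v\|_{\varepsilon-r_1,q}\|u\|_{r_2+\varepsilon,p}$, and the claim follows by duality.
\end{proof}

\begin{remark}
The above results describe $\mathcal R_p(f)$ up to its boundary in the half-plane $r_2>0$, for every smooth map. If the critical set of $f$ has positive measure, for instance if $m<n$, then $\mathcal R_p(f)$ lies in this half-plane. Indeed, \eqref{loc} with $r_2\leq0$ makes the image of $\varphi\,dx$ absolutely continuous for every $\varphi\geq0$, contrary to Sard's theorem. For maps of varying rank, we leave open the boundary when $r_1<0$, the value $r_2=n/p$ when $r_1>0$ and there is a flat point, and the quadrant $r_1,r_2\leq0$ when the critical set is negligible. The last case includes the question of the integrability and smoothness of pushforward densities; cf. \cite{GHS}.
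\end{remark}

We close with two examples in which the loss is smaller than the rank predicts. Let $r_1>0$ and let $\kappa\geq2$ be an integer. For $0<\beta<1$, consider a compactly supported measure whose density is $\lesssim|y_n|^{-\beta}$, with the reverse bound for $y_n>0$ near the origin. It belongs to $\MM^{\sigma,p}$ if and only if $\sigma\geq\beta/p$. Indeed, this is exactly when \eqref{frost} holds, and in the limiting case with $p>2$, \eqref{trace} follows from the classical Hardy inequality $\||y_n|^{-a}w\|_{L^t}\lesssim\|w\|_{a,t}$, $0<a<1/t$. For $f(x',x_n)=(x',x_n^{\kappa})$ on $\RR^n$, $n\geq2$, the measure $\mu_K$ is of this form with $\beta=1-1/\kappa$ whenever $K$ is a neighbourhood of the origin. So Theorem \ref{main} gives
$$
(r_1,r_2)\in\mathcal R_p(f)\iff r_2-r_1\geq(1-1/\kappa)/p.
$$
For $f(t)=t^{\kappa}$ on $\RR$, the density is comparable to $|y|^{(1-1/\kappa)(r_1p-1)}$ on $f(K)$, and
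$$
(r_1,r_2)\in\mathcal R_p(f)\iff r_2-r_1\geq(1-1/\kappa)\max\{1/p-r_1,0\}.
$$
In contrast with maps of constant rank $k<n$, here the limiting loss is allowed for every $p\in(1,\infty)$.

\end{document}
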